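# Slit flows and the Gaussian free field: the classification as a divisibility condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov, Kang and Vasil'ev classified the slit holomorphic stochastic flows that can be coupled with a Dirichlet Gaussian free field. We give a short, self-contained proof. When the growth point is sent to infinity, the two vector fields of the flow become a cubic $V$ and a quadratic $S$. The coupling equations then reduce to the condition that $S$ divides $\ell V$, for an explicit polynomial $\ell$ of degree at most one. One bounded martingale constructs the coupling for all $\kappa>0$ and all times at once. The two martingale-observable theorems of the same paper follow by differentiating a stochastic exponential.

## 1. The theorem and earlier work

### Setting

Fix $\kappa>0$ and put $a=\sqrt{2/\kappa}$. Let $B$ be a Brownian motion with augmented filtration $(\mathcal F_t)$. A *slit flow* in the upper half-plane $\mathbb H$ solves the Stratonovich equation
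$$dw_t=-b(w_t)\,dt+\sqrt\kappa\,\sigma(w_t)\circ dB_t,\qquad w_0(z)=z,$$
where
$$b(z)=-\frac2z+\alpha-b_0z-b_1z^2,\qquad \sigma(z)=-(1+\sigma_0z+\epsilon z^2)$$
have real coefficients.

We use only the existence theory of these flows [ITV]. The solution is jointly continuous and is defined until the time $\tau_z\in(0,\infty]$. If $\tau_z<\infty$, it leaves every compact subset of $\mathbb H$ as $t\uparrow\tau_z$. The map $w_t$ is conformal from $H_t=\{z:\tau_z>t\}$ onto $\mathbb H$.

The zero-boundary Gaussian free field (GFF) in $H_t$ has covariance
$$C_t(x,y)=2\log\left|\frac{w_t(x)-\overline{w_t(y)}}{w_t(x)-w_t(y)}\right|,$$
which we extend by zero off $H_t\times H_t$. For a kernel $C$, write $C(p)=\iint C(x,y)p(x)p(y)\,dx\,dy$.

A *mean* is a locally integrable function $u$ on $\mathbb H$ that is harmonic off a finite set. We allow singularities because the radial example of [IKV] has one. For $\mu\in\mathbb R$, put
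$$u_t=u\circ w_t+a\mu\arg w_t',$$
where the argument is continuous in $t$ and starts at $0$. In the notation of [IKV], $a\mu=-2\mathfrak b$.

A *coupling* of the flow with $(u,\mu)$ is a random distribution $h$, defined together with $B$, such that for every $t\ge0$ and every real $p\in C_c^\infty(\mathbb H)$,
$$\mathbb E\big[e^{i(h,p)}\mid\mathcal F_t\big]=\exp\Big(i(u_t,p)-\tfrac12C_t(p)\Big)\quad\text{a.s. on }\{\operatorname{supp}p\subset H_t\}.\tag{1}$$
Thus $h$ is a GFF with mean $u$ and, given $\mathcal F_t$, its restriction to $H_t$ is a GFF in $H_t$ with mean $u_t$.

Call the coupling *full* if $\mathbb H\setminus H_t$ has zero area, $u_t\in L^1_{\rm loc}(\mathbb H)$, and (1) holds without the restriction on the support. This is the notion that [IKV] formulates for $\kappa\le4$. For $\kappa>4$ the hull can have interior, and we use (1).

Conjugation by an automorphism $\phi$ of $\mathbb H$ preserves these notions, with $u$ replaced by $u\circ\phi+a\mu\arg\phi'$. This follows from the chain rule and the conformal invariance of $C_t$. Such a conjugation removes $\sigma_0$ (see §2), so we assume $\sigma_0=0$.

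**Theorem 1.** *A slit flow admits a coupling if and only if it belongs to one of the following families.*

- **(A)** $b(z)=(\alpha-2/z)(1+\epsilon z^2)$, *with $\epsilon\le0$ or $\kappa=6$.*
- **(B)** $\epsilon=-r^2$, $\ \alpha=(6-\kappa)r$ *and* $b_1=(4-\kappa)r^3-b_0r$, *for some $r\in\mathbb R$.*
- **(C)** $\kappa=6$ *and* $\alpha=0$.

*Up to the symmetry $(u,\mu)\mapsto(-u,-\mu)$ and an additive constant in $u$, the only possible pair is*
$$\mu=\frac{4-\kappa}2,\qquad u(z)=2a\arg z+a\operatorname{Im}\int_0^z\frac{\alpha+(\kappa-6)\epsilon s}{1+\epsilon s^2}\,ds.\tag{2}$$
*If $\kappa\le4$, the coupling can be chosen full.*

A dilation, combined with Brownian rescaling of time, brings $\epsilon$ into $\{0,\pm\frac14\}$. The items of [IKV, Proposition 2] are then the following.

| Item | Family | $u(z)-2a\arg z$ |
|---|---|---|
| (a) chordal SLE with drift | (A), $\epsilon=0$ | $\alpha a\operatorname{Im}z$ |
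| (b) parabolic family | (B), $r=0$ | $0$ |
| (c) dipolar SLE with drift | (A), $\epsilon=-\frac14$ | $a(\frac{\kappa-6}2-\alpha)\arg(2-z)+a(\frac{\kappa-6}2+\alpha)\arg(2+z)$ |
| (d) hyperbolic family | (B), $r=\mp\frac12$ | $(\kappa-6)a\arg(2\pm z)$ |
| (e) radial SLE$_6$ with drift | (A), $\epsilon=\frac14$ | $-\alpha a\log\lvert(z-2i)/(z+2i)\rvert$ |

In [IKV] the free parameter $b_0$ is written as $2\beta\sqrt\kappa/(\kappa-8)$ in (b), and as this quantity plus $(3-\kappa)/2$ in (d).

At $\kappa=6$ their list must be supplemented by family (C), which reflects the locality of SLE$_6$. I claim no novelty for this family. Its parabolic part appears inside the proof in [IKV], and I recall the exception also being recorded in [TV].

### Earlier proofs

The proof in [IKV] turns the martingale conditions into a functional equation for $b$, and then into four coupled coefficient equations with an auxiliary parameter. It solves these by elimination, separately for parabolic, hyperbolic and elliptic $\sigma$. There are five cases, and the elimination divides by $\kappa-6$ and $\kappa-8$. The coupling is constructed for $\kappa\le4$, one time at a time, assuming that $u_t$ is bounded uniformly in $t$. The necessity of the martingale conditions is not proved there.

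Tochin and Vasil'ev [TV] (see also [T]) show that a local form of coupling is equivalent to a system of three partial differential equations. They solve that system for the Dirichlet field, and also treat other covariances.

The martingale-observable theorems [IKV, Theorems 1 and 2] use Ward's equations, level-two degeneracy and a BPZ–Cardy equation for each geometry. The later general theory [KM3] follows the same route. I know of no simpler treatments.

### What is new

1. The coefficient system and its case analysis are replaced by one condition, $S\mid\ell V$. It is obtained by asking when a rational function has no poles. The argument is the same for all three types of $\sigma$ and for all $\kappa$ (§3).
2. One construction gives the coupling for every family, every $\kappa$ and all times. It needs no uniform bound on $u_t$ and no theorem about SLE curves (§§4–5).
3. Both martingale-observable theorems follow from the same identities, without a stress tensor, Ward's equations or BPZ–Cardy equations (§6).

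Several ingredients are standard. Matching Hadamard's formula with the quadratic variation of the mean is due to Schramm and Sheffield [SS]. Izyurov and Kytölä [IK] observed that this essentially determines the mean. Characteristic-function martingales are a familiar way to prove SLE/GFF couplings; see [D] and [BP].

Besides Itô calculus, we use the stochastic Fubini theorem [P, §IV.6]: the integrals $\int_0^t dB_s$ and $\int p(x)\,dx$ of a jointly progressively measurable $\varphi_s(x)$ commute if $\int|p(x)|\,\mathbb E\int_0^t\varphi_s(x)^2\,ds\,dx<\infty$. By stopping, this also applies to locally bounded integrands.

## 2. Polynomial coordinates

Conjugate by $\zeta=-1/z$. The flow and the mean become
$$W_t(\zeta)=-\frac1{w_t(-1/\zeta)},\qquad U(\zeta)=u(-1/\zeta)-2a\mu\arg\zeta .$$
Then $dW_t=V(W_t)\,dt-\sqrt\kappa\,S(W_t)\circ dB_t$, where
$$V(\zeta)=-2\zeta^3-\alpha\zeta^2-b_0\zeta+b_1,\qquad S(\zeta)=\zeta^2+\epsilon .$$
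For general $\sigma_0$ one gets $S=\zeta^2-\sigma_0\zeta+\epsilon$. A real translation of $\zeta$ removes the linear term and preserves the leading coefficients, which justifies our normalization.

In §§2–5 the symbols $H_t$, $\tau_x$ and $C_t$ refer to $W$. Put
$$U_t=U\circ W_t+a\mu\arg W_t',\qquad Y_t=\operatorname{Im}W_t .$$

**The covariance.** The derivative of $C_0(x,y)$ along a real polynomial vector field $v$ is
$$2\operatorname{Re}\left[\frac{v(x)-v(\bar y)}{x-\bar y}-\frac{v(x)-v(y)}{x-y}\right].$$
This vanishes for $v=1,\zeta,\zeta^2$, and equals $4\operatorname{Im}x\operatorname{Im}y$ for $v=\zeta^3$. The Stratonovich chain rule therefore gives Hadamard's formula
$$dC_t(x,y)=-8\,Y_t(x)Y_t(y)\,dt.\tag{3}$$

**The mean.** Away from its singularities, write $U=a\operatorname{Im}F$ locally, with $F$ holomorphic. The derivative $f=F'$ is single-valued. Since $d\log W_t'=V'(W_t)\,dt-\sqrt\kappa\,S'(W_t)\circ dB_t$, Itô's formula gives
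$$dU_t=a\operatorname{Im}R(W_t)\,dt-\sqrt2\,\operatorname{Im}Q(W_t)\,dB_t,\tag{4}$$
where
$$Q=Sf+\mu S',\qquad R=Vf+\mu V'+\tfrac\kappa2\,SQ'.$$

## 3. The classification

Suppose that a coupling exists, and let $p$ be supported away from the singularities of $U$. The left side of (1) is a martingale in a Brownian filtration, so it has a continuous version. The right side is continuous up to a positive stopping time, and hence agrees with this martingale until then. Its drift therefore vanishes.

That drift is continuous in $t$. Evaluating it at $t=0$ by (3) and (4) gives
$$ia(\operatorname{Im}R,p)-(\operatorname{Im}Q,p)^2+4(\operatorname{Im}\zeta,p)^2=0 .$$
So $\operatorname{Im}R=0$, and the two linear functionals $p\mapsto(\operatorname{Im}(Q\pm2\zeta),p)$ have product zero. One of them must vanish identically. After changing the sign of $(h,U,\mu)$ if necessary, we have
$$\operatorname{Im}Q=-2\operatorname{Im}\zeta,\qquad \operatorname{Im}R=0.\tag{5}$$

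**Lemma.** *Let $\ell(\zeta)=(\kappa-6)\zeta+\alpha$. Then (5) holds if and only if*
$$\mu=\frac{4-\kappa}2,\qquad f=\frac\ell S,\qquad S\mid\ell V .$$

*Proof.* The first condition in (5) says that $Q=c-2\zeta$ for a real constant $c$, that is,
$$f=\frac{c-2(1+\mu)\zeta}{S}.$$
Then $R=Vf+\mu V'-\kappa S$ is a real rational function. Its imaginary part vanishes exactly when it is constant, that is, when it has no pole on the Riemann sphere. At infinity,
$$R=(4-2\mu-\kappa)\,\zeta^2+2(\alpha-c)\,\zeta+O(1).$$
So there is no pole at infinity exactly when $\mu=(4-\kappa)/2$ and $c=\alpha$, which gives $f=\ell/S$. There is then no finite pole exactly when $S\mid\ell V$. ∎

The function $U=a\operatorname{Im}\int\ell/S$ must also be single-valued in $\mathbb H$. This is automatic if $\epsilon\le0$. If $\epsilon>0$, the residue of $\ell/S$ at $i\sqrt\epsilon$ has real part $(\kappa-6)/2$. In that case $U$ is single-valued exactly when $\kappa=6$, and its singularity is then at worst logarithmic. Thus some pair $(U,\mu)$ satisfies (5) if and only if
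$$S\mid\ell V,\qquad\text{and}\qquad \epsilon\le0\ \text{ or }\ \kappa=6.\tag{6}$$

We read off the three families from the greatest common divisor of $\ell$ and $S$.

- **Degree 0.** Divisibility means $S\mid V$, so $V=-(2\zeta+\alpha)S$. This is (A).
- **Degree 1.** Here $\ell=(\kappa-6)(\zeta-r)$ and $S=(\zeta-r)(\zeta+r)$, with $r$ real. Divisibility means $V(-r)=0$. This is (B).
- **Degree 2.** Here $\ell=0$. This is (C).

Conversely, each of (A), (B), (C) implies (6). Returning to the coordinate $z$ gives (2), because
$$\frac{f(-1/z)}{z^2}-\frac{2\mu}z=\frac2z+\frac{\alpha+(\kappa-6)\epsilon z}{1+\epsilon z^2}.$$
This proves the necessity and uniqueness assertions of Theorem 1.

## 4. Construction of the coupling

Assume (6), and take $(U,\mu)$ from the Lemma. A pole of $\ell/S$ is a common zero of $S$ and $V$. So a singularity of $U$ is fixed by the flow, and by injectivity no other point reaches it. At every other point $x$, (4) and (5) give
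$$dU_t(x)=\sqrt8\,Y_t(x)\,dB_t,\qquad t<\tau_x.\tag{7}$$

Set $Y_t(x)=0$ for $t\ge\tau_x$. For $x\ne y$ and $0\le t\le\infty$, define
$$K_t(x,y)=C_0(x,y)-8\int_0^tY_s(x)Y_s(y)\,ds .$$
By (3), this equals $C_t(x,y)$ before time $\tau_x\wedge\tau_y$, and it is constant afterwards. Hence $0\le K_t\le C_0$. Since $C_0$ is locally integrable, Fubini's theorem gives
$$K_t(p)=C_0(p)-8\int_0^t(Y_s,p)^2\,ds.\tag{8}$$

**The kernel $K_\infty$ is positive semidefinite.** Suppose $\tau_x<\tau_y$. As $t\uparrow\tau_x$, the point $W_t(x)$ leaves every compact set while $W_t(y)$ converges in $\mathbb H$. Hence $K_\infty(x,y)=0$. Only pairs with $\tau_x=\tau_y$ remain, and dominated convergence gives
$$K_\infty(p)=\sum_T\ \lim_{t\uparrow T}\,C_t\big(p\,\mathbf 1_{\{x:\tau_x=T\}}\big).$$
The sum runs over the countably many $T\in(0,\infty]$ for which $\{x:\tau_x=T\}$ has positive area. Each term is nonnegative, because a Green's function is a positive semidefinite kernel.

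**The field.** Put
$$m_t(p)=(U,p)+\sqrt8\int_0^t(Y_s,p)\,dB_s,\qquad N_t(p)=\exp\Big(i\,m_t(p)-\tfrac12K_t(p)\Big).$$
By (8), $K_t(p)\ge K_\infty(p)\ge0$, and $m(p)$ has quadratic variation $C_0(p)-K_t(p)$. Therefore $m_\infty(p)$ exists, and $N(p)$ is a local martingale bounded by $1$. So $N(p)$ is a martingale on $[0,\infty]$.

Given $B$, sample a Gaussian process $p\mapsto(h,p)$ with mean $m_\infty$ and covariance kernel $K_\infty$. Then
$$\mathbb E\big[e^{i(h,p)}\mid\mathcal F_t\big]=\mathbb E\big[N_\infty(p)\mid\mathcal F_t\big]=N_t(p).\tag{9}$$
The process $h$ almost surely respects each linear relation among test functions. So (9) at $t=0$ shows that it has the finite-dimensional laws of a GFF with mean $U$. In particular, it has a version that is a random distribution.

On $\{\operatorname{supp}p\subset H_t\}$ we have $K_t(p)=C_t(p)$. On this event $Y$ is bounded on $[0,t]\times\operatorname{supp}p$, so (7) and stochastic Fubini give $m_t(p)=(U_t,p)$. Hence (9) gives (1), and $h$ is a coupling.

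## 5. The coupling is full when $\kappa\le4$

Identity (9) already holds for every $p$. It is enough to show that
$$\tau_x=\infty\ \text{ a.s. for each }x,\qquad x\mapsto\mathbb E\int_0^tY_s(x)^2\,ds\ \text{ is locally bounded}.\tag{10}$$
Indeed, the first statement implies that $\mathbb H\setminus H_t$ has zero area, so $K_t(p)=C_t(p)$ for all $p$. The second, with (7) and stochastic Fubini, gives $U_t-U\in L^2_{\rm loc}(\mathbb H)$ and $m_t(p)=(U_t,p)$ for all $p$.

To prove (10), put $x_0=\alpha/(\kappa-6)$ and
$$Z_t=W_t(x)-x_0=X_t+iY_t,\qquad \theta=\arg Z-\pi/2 .$$
On $|Z|\ge1$, Itô's formula gives
$$d\log Z=\Big(\tfrac{\kappa-4}2Z^2+\big((\kappa-6)x_0-\alpha\big)Z+O(1)\Big)dt-\sqrt\kappa\,\big(Z+O(1)\big)\,dB,$$
with constants depending only on the flow's parameters. The linear drift term vanishes by the choice of $x_0$. Since $\kappa\le4$ and $\theta X\le0$, we obtain
$$\begin{aligned}
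\text{drift of }\log|Z|&=\tfrac{\kappa-4}2(X^2-Y^2)+O(1)\le2Y^2+O(1),\\
\text{drift of }\theta^2&=2(\kappa-4)\theta XY+\kappa Y^2+O(Y+1)\ge\kappa Y^2+O(Y+1).
\end{aligned}$$

Let $\Psi$ be a smooth function on the closed half-plane that equals $\log|Z|-\frac4\kappa\theta^2$ on $|Z|\ge1$. It is bounded below and tends to $+\infty$ at infinity. The drift of $\Psi(Z_t)$ is bounded on $|Z|\le1$. By the two estimates it is therefore at most $c-Y_t^2$ everywhere, for some constant $c>0$.

Because $V$ and $S$ are real polynomials, $dY/Y$ has bounded coefficients while $Z$ is bounded. So $Z$ cannot reach $\mathbb R$ in finite time while it stays bounded, and the times $\rho_n=\inf\{t:|Z_t|\ge n\}$ increase to $\tau_x$. Stopping at $\rho_n$ gives
$$\mathbb E\,\Psi(Z_{t\wedge\rho_n})+\mathbb E\int_0^{t\wedge\rho_n}Y_s^2\,ds\le\Psi(x-x_0)+ct .$$
The first term forces $\mathbb P(\rho_n\le t)\to0$. Monotone convergence in the second term then proves (10). This completes the proof of Theorem 1. ∎

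## 6. The martingale-observables

Return to the coordinate $z$, and consider chordal or dipolar SLE with drift, items (a) and (c). We first recall the definitions.

The boundary insertion that defines $\widehat{\mathsf E}$ in [IKV, §§5.2 and 6.2] shifts the mean of the field. In the domain $H_t$, the shifted field $\Phi$ has mean $u_t$ and covariance $C_t$, with $u$ as in the table of §1. (Their dipolar coordinate is $z/2$, and their parameter $\delta$ is $\alpha a$.) Write $\widehat{\mathsf E}_t$ for the correlations of this field, computed by Wick's formula.

The *OPE family* [KM1; KM2, §1.2] is generated by $1$, $\Phi$ and the OPE exponentials $e^{*\lambda\Phi}$, $\lambda\in\mathbb C$. The operations are linear combination, $\partial$, $\bar\partial$ and the OPE product. The product $(X*X')(z)$ is the constant term in the expansion of $X(z')X'(z)$ as $z'\to z$, taken inside correlations.

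Put $\Gamma_t(z,z')=C_t(z,z')+2\log|z-z'|$. This is harmonic in each variable on all of $H_t\times H_t$. The OPE exponential $e^{*\lambda\Phi}(z)$ is the Wick exponential of $\lambda$ times the centred field, multiplied by $\exp\big(\lambda u_t(z)+\frac12\lambda^2\Gamma_t(z,z)\big)$. Thus
$$\widehat{\mathsf E}_t\prod_je^{*\lambda_j\Phi}(z_j)=E_t\prod_{j<k}|z_j-z_k|^{-2\lambda_j\lambda_k},\tag{11}$$
where
$$E_t=\exp\Big(\sum_j\lambda_ju_t(z_j)+\frac12\sum_{j,k}\lambda_j\lambda_k\Gamma_t(z_j,z_k)\Big).$$
A factor $\Phi(z_j)$ is obtained by differentiating in $\lambda_j$ at $0$.

**Theorem 2** ([IKV, Theorems 1 and 2]). *Let $X_1,\dots,X_n$ belong to the OPE family, and let $z_1,\dots,z_n\in\mathbb H$ be distinct. Then $\widehat{\mathsf E}_t[X_1(z_1)\cdots X_n(z_n)]$ is a local martingale on $[0,\min_j\tau_{z_j})$.*

*Proof.* By (7) and (3), each $u_t(z)$ is a local martingale and
$$d\Gamma_t(z,z')=-d\langle u(z),u(z')\rangle_t .$$
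By continuity this also holds when $z=z'$. So $E_t/E_0$ is a stochastic exponential, and $E_t$ is a local martingale whether or not its points are distinct.

The same is true of every derivative of $E_t$ in the variables $z_j,\bar z_j,\lambda_j$. To see this, take small closed discs around the points. Stop before any of them meets the hull, and before $|u_t|$ or $|\Gamma_t|$ exceeds a fixed bound on them. By harmonicity, each derivative of $E_t$ is then bounded on smaller discs, locally uniformly in the $\lambda_j$. We may therefore differentiate under the conditional expectation. Shrinking the discs and raising the bound exhausts $[0,\min_j\tau_{z_j})$.

Call a process *admissible* if it is a finite linear combination of terms $g\cdot DE_t$ of the following form:

- $DE_t$ is a derivative of some $E_t$, evaluated at points taken from $z_1,\dots,z_n$ with repetitions allowed;
- $g$ is a product of factors $|z_j-z_k|^\gamma$ with $\gamma\in\mathbb C$, $(z_j-z_k)^{\pm1}$ and $\log|z_j-z_k|$, where $j\ne k$.

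Since $g$ is deterministic and independent of $t$, admissible processes are local martingales.

By (11), the correlations of the generators are admissible. Linear combinations, $\partial$ and $\bar\partial$ preserve admissibility. So does taking an OPE coefficient as $z_1\to z_2$. Indeed, Taylor-expand $DE_t$, and the factors of $g$ not involving $z_1-z_2$, about $z_1=z_2$. Only finitely many Taylor terms contribute to a given coefficient, and each contribution is admissible. By induction on the number of operations, every correlation of the OPE family is admissible. ∎

Pulling back by a fixed conformal map changes $u_t$ and $\Gamma_t$ only by a substitution and by terms independent of $t$. The same proof therefore applies in any simply connected domain and in any chart.
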